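\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}

\title{Second Order Asymptotics and Confinement of a Random Walk\\ Among a Poisson System of Moving Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the second order term in the annealed survival probability of a random walk among a Poisson system of moving traps on $\Z$ and $\Z^2$. The leading term is due to Drewitz, G\"artner, Ram\'irez and Sun. For $d=1$ the correction to the exponent is $\chi t^{1/3}$, where $\chi\in(0,\infty)$ has the scaling form predicted by Anton and Bray. For $d=2$ it is an explicit multiple of $t\log\log t/\log^2t$. Both corrections depend on the jump rate of the walk, and neither depends on the killing rate. We also show that for $d=1$ the maximal displacement of the walk conditioned to survive is of exact order $(t\log t)^{1/3}$, which confirms the exponent $1/3$ conjectured by Athreya, Drewitz and Sun. For $d\geq3$ we show that the Pascal bound on the Lyapunov exponent is strict, and we find the exponent in the low density limit.
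\end{abstract}

\section{Introduction}

\subsection{Model and results}
Place on each site of $\Z^d$ an independent Poisson number of traps with mean $\nu>0$, and let the traps move as independent simple symmetric random walks with jump rate $\rho>0$. Write $\xi(s,y)$ for the number of traps at $y$ at time $s$. An independent simple symmetric random walk $X$, with $X_0=0$ and jump rate $\kappa>0$, is killed at rate $\gamma\xi(s,X_s)$, where $\gamma\in(0,\infty]$. The {\em annealed survival probability} is
\[
Z_t:=\E^\xi\E^X_0\Big[\exp\Big\{-\gamma\int_0^t\xi(s,X_s)\dd s\Big\}\Big],
\]
and $\mu_t$ denotes the annealed law of $X$ conditioned on survival up to time $t$. Let $p_r(\cdot)$ be the transition kernel of the rate $1$ walk.

Drewitz, G\"artner, Ram\'irez and Sun \cite[Thm.~1.1]{DGRS} proved that $-\log Z_t$ is asymptotic to $\nu\sqrt{8\rho t/\pi}$ for $d=1$, to $\nu\pi\rho t/\log t$ for $d=2$, and to $\lambda t$ for some $\lambda>0$ when $d\geq3$. For $d\leq2$ these terms are the same as for a walk which never moves. We determine the price of moving.

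The answer for $d=1$ involves a free energy. Let $({\cal R}_s)_{s\geq0}$ and $({\cal R}_{-s})_{s\geq0}$ be independent three-dimensional Bessel processes started at $0$. For $x\in C[0,K]$ let
\begin{equation}\label{Theta}
\Theta_K(x):=\int_0^K\E^{\cal R}\Big[\max_{0\leq s\leq K}(x_s-{\cal R}_{s-u})+\max_{0\leq s\leq K}(-x_s-{\cal R}_{s-u})\Big]\dd u .
\end{equation}
With $\beta$ a standard Brownian motion and $a>0$, let
\begin{equation}\label{phi}
\varphi(a):=-\lim_{K\to\infty}\frac1K\log\E\big[e^{-\Theta_K(\sqrt a\,\beta)}\big],\qquad
b_*:=\int_0^1\frac{{\rm d}u}{(\pi^2u(1-u))^{1/3}}=0.957\ldots
\end{equation}
We will see that the limit exists and lies in $(0,\infty)$.

\begin{teo}\label{T:main}{\bf [Annealed survival probability to second order]}
Let $\gamma\in(0,\infty]$ and $\kappa,\rho,\nu>0$. Then as $t\to\infty$,
\[
-\log Z_t=\left\{
\begin{aligned}
&\nu\sqrt{\frac{8\rho t}{\pi}}+\chi\,t^{1/3}(1+o(1)),&&\quad d=1,\\
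&\nu\pi\rho\,\frac t{\log t}+\frac{2\nu\pi\rho\kappa}{\kappa+\rho}\,\frac{t\log\log t}{\log^2t}+O\Big(\frac t{\log^2t}\Big),&&\quad d=2,
\end{aligned}\right.
\]
where $\chi=b_*(\nu^2\rho)^{1/3}\varphi(\kappa/\rho)\in(0,\infty)$.
\end{teo}

\begin{teo}\label{T:path}{\bf [Maximal displacement]}
Let $d=1$, $\gamma\in(0,\infty]$ and $\kappa,\rho,\nu>0$. There exist $0<c<C<\infty$ such that
\[
\lim_{t\to\infty}\mu_t\Big(c\,(t\log t)^{1/3}\leq\sup_{0\leq s\leq t}|X_s|\leq C(t\log t)^{1/3}\Big)=1 .
\]
\end{teo}

The method used for $d=2$ also applies to the Lyapunov exponent.

\begin{teo}\label{T:high}{\bf [Annealed Lyapunov exponent]}
Let $d\geq3$, $\gamma\in(0,\infty]$, $\kappa,\rho,\nu>0$ and $G_d(0):=\int_0^\infty p_r(0)\dd r$. Then
\[
\frac{\nu}{\gamma^{-1}+G_d(0)/\rho}\ <\ \lambda\ \leq\ \frac{\nu}{\gamma^{-1}+G_d(0)/(\rho+\kappa)},
\]
and the ratio of $\lambda$ to the right-hand side tends to $1$ as $\nu\downarrow0$.
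\end{teo}

\noindent{\bf Remark.} By time reversal \cite[Sec.~1.2]{DGRS}, $Z_t$ is also the first moment of the solution of the parabolic Anderson model $\partial_tu=\kappa\Delta u-\gamma\xi u$, $u(0,\cdot)\equiv1$. Theorems \ref{T:main} and \ref{T:high} therefore apply to that moment.

\subsection{Review of related results}

\subsubsection{Survival probability}
The orders of decay go back to Bramson and Lebowitz \cite{BL}. The leading constants were found in the physics literature by Bray and Blythe \cite{BB}, and established in \cite{DGRS} on the lattice and in \cite{PSSS} in the continuum. Jain \cite{J} has extended the leading order result to inhomogeneous densities. The upper bound in \cite{DGRS} is the Pascal principle of Moreau, Oshanin, B\'enichou and Coppey \cite{MOBC}, and the lower bound comes from keeping a ball free of traps. Even when optimized, these bounds leave a gap in the exponent, of order $t^{1/3}$ for $d=1$ and $t\log\log t/\log^2t$ for $d=2$. The survey \cite[Sec.~4.3]{BMS} lists the leading correction as an open problem.

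Using an expansion in $\kappa/\rho$ and numerics, Anton and Bray \cite[Eq.~(46)]{AB} conjectured that the correction for $d=1$ is $(\nu^2\kappa t)^{1/3}$ times a function of $\kappa/\rho$. Theorem \ref{T:main} proves this. They also expected that function to tend to the immobile trap constant $\frac32\pi^{2/3}$ as $\kappa/\rho\to\infty$. The true limit is smaller by the factor $b_*$; see the end of Section \ref{S:free}. We have no closed formula for $\varphi$, and we do not study the limit $\kappa/\rho\to0$.

\subsubsection{Path behavior}
For $d=1$, and for more general jump kernels than ours, Athreya, Drewitz and Sun \cite{ADS} showed that the maximal displacement under $\mu_t$ lies between $ct^{1/3}$ and $t^{11/24+\epsilon}$. They conjectured that its order is $t^{1/3}$ up to lower order corrections. \"Oz \cite{O} obtained the upper bound $Ct^{5/11}$ for Brownian motion among hard moving traps. Theorem \ref{T:path} proves the conjectured order for simple walks and identifies the correction. We do not address the scaling limit of the path, which is also raised in \cite{ADS}. For an invariance principle in high dimensions, see \cite{ADS2}.

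\subsubsection{Methods}
For $d=1$ we follow \cite{ADS} in splitting the exponent into an expected range and a contribution of thin points. Our use of the Gaussian correlation inequality is inspired by its use for polaron-type path measures in \cite{S,BSS}. The Volterra equation of Section \ref{S:two} appears, for traps which live forever, in \cite{BMB} and \cite{DGRS}. Integrating out a linearly coupled Gaussian field, as we do there, is standard in polaron theory.

\subsection{Outline}
Section \ref{S:BM} treats a Brownian version of the one-dimensional model, whose path measure is log-concave. Section \ref{S:soft} controls the traps which meet the walk without killing it. Section \ref{S:one} compares the two models up to an error $O(\log t)$ and proves the results for $d=1$. Section \ref{S:two}, which is independent of Sections \ref{S:BM}--\ref{S:one}, treats $d\geq2$.

Throughout, $t$ is large, and $c,C\in(0,\infty)$ may depend on $d,\gamma,\kappa,\rho,\nu$ and change from line to line. We write $\osc_Ix:=\sup_Ix-\inf_Ix$, omitting $I$ when $I=[0,t]$. Let $Y$ be a walk with jump rate $\rho$. The $\sigma$-finite measure $\M:=\sum_y\P^Y_y$ is invariant under time shifts and time reversal. Given a lattice path $x$, let $L_I:=\int_I1_{\{Y_s=x_s\}}\dd s$. Integrating out the Poisson system gives
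\begin{equation}\label{rep}
Z_t=\E\big[e^{-\nu F(X)}\big],\qquad F(x):=\M\big[1-e^{-\gamma L_{[0,t]}}\big],
\end{equation}
with $e^{-\infty\cdot L}:=1_{\{L=0\}}$, and $\mu_t$ has density $e^{-\nu F(X)}/Z_t$. The Pascal principle \cite[Sec.~2.4]{DGRS} states that $F(x)\geq F(0)$ for every $x$ with finitely many jumps.

\section{The Brownian model}\label{S:BM}
In this section, we identify the constant $\chi$ and prove confinement in a continuum model.

\subsection{Definitions and tools}
Let $W$ and $B$ be independent Brownian motions on $[0,t]$ with variances $\rho$ and $\kappa$ per unit time, and let $\tau$ be the time of the maximum of $W$. For an interval $J\subset[0,t]$ and a c\`adl\`ag function $x$, define
\[
\psi_J(x):=\sup_J(W+x)+\sup_J(W-x)-2\sup_JW,\qquad\Phi_J(x):=\E^W[\psi_J(x);\,\tau\in J].
\]
Let $\cZ_J:=\E[e^{-\nu\Phi_J(B)}]$, and let $\cP_J$ be the law with density $e^{-\nu\Phi_J(B)}/\cZ_J$. We omit $J$ when $J=[0,t]$. The function $\psi_J$ is even and convex, depends only on the increments of $x$ in $J$, and satisfies $0\leq\psi_J(x)\leq\osc_Jx$. Since $\psi\geq\psi_J$ on $\{\tau\in J\}$,
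\begin{equation}\label{super}
\Phi\geq\sum_i\Phi_{J_i}\qquad\mbox{if the $J_i$ have disjoint interiors.}
\end{equation}

We use two inequalities for Wiener measure. The Gaussian correlation inequality \cite{R,LM} states that if $g\geq0$ is bounded, even, log-concave and upper semicontinuous, and $A$ is closed, convex and symmetric, then
\begin{equation}\label{GC}
\E[g(B);\,B\in A]\geq\E[g(B)]\,\P(B\in A).
\end{equation}
The Pr\'ekopa--Leindler inequality (see \cite{Bo}) states that for non-negative Borel functions,
\begin{equation}\label{PL}
g_0\big(\tfrac{x+y}2\big)^2\geq g_1(x)g_2(y)\ \mbox{ for all }x,y\quad\Longrightarrow\quad\E[g_0(B)]^2\geq\E[g_1(B)]\,\E[g_2(B)].
\end{equation}
We also use freely that $\P(\osc_{[0,s]}B\leq h)\geq ce^{-Cs/h^2}$, that $\sup_{[0,s]}W$ has density at most $C/\sqrt s$, and that $\P(\sup_{[0,s]}W<h)\geq c(1\wedge h/\sqrt s)$.

\subsection{Existence of the second order constant}\label{S:free}

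\begin{prop}\label{P:free}{\bf [Free energy]}
The limit in (\ref{phi}) exists in $(0,\infty)$, and $t^{-1/3}\log\cZ\to-\chi$ as $t\to\infty$.
\end{prop}
{\bf Proof.} Define $\Theta^\rho_K$ by (\ref{Theta}) with $\sqrt\rho\,{\cal R}$ in place of $\cal R$, and let $f_K(b):=-K^{-1}\log\E[e^{-b\Theta^\rho_K(B)}]$ for $b>0$. Since $\Theta^\rho_{K+K'}(x)\geq\Theta^\rho_K(x)+\Theta^\rho_{K'}(x_{K+\cdot}-x_K)$, the function $K\mapsto Kf_K(b)$ is superadditive. Hence $f_K(b)\to f(b):=\sup_Kf_K(b)$. The integrand in (\ref{Theta}) is at least $\E[(|x_s-x_u|-{\cal R}_{s-u})^+]$ for each $s$, so $\Theta^\rho_K(B)>0$ a.s.\ and $f(b)>0$. Also $\Theta^\rho_K(x)\leq K\osc_{[0,K]}x$, so $f(b)<\infty$. The scaling relation $\Theta_{r^2K}(rx_{\cdot/r^2})=r^3\Theta_K(x)$ gives $f(b)=(b^2\rho)^{1/3}\varphi(\kappa/\rho)$. Therefore
\[
\chi=\int_0^1f(b(u))\dd u,\qquad b(u):=\frac{\nu}{\pi\sqrt{u(1-u)}}.
\]

Fix $K,\delta>0$ and cut $[0,t]$ into blocks of length $Kt^{2/3}$, the last one possibly shorter. A block is a {\em bulk block} if it lies in $[\delta t,(1-\delta)t]$. The time $\tau$ has the arcsine law. Given $\tau$, the processes $\rho^{-1/2}(W_\tau-W_{\tau\pm\cdot})$ are independent Brownian meanders \cite{D}. A meander of length $T$ has density $\sqrt{\pi T/2}/{\cal R}_T$ with respect to $\cal R$ \cite{I}, so its restriction to $[0,K]$ converges to $\cal R$ in total variation as $T\to\infty$. Thus if a bulk block $J$ starts at $ut$, and $y_s:=t^{-1/3}x_{ut+st^{2/3}}$, then
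\[
|\nu\Phi_J(x)-b(u)\Theta^\rho_K(y)|\leq o(1)\osc_{[0,K]}y
\]
uniformly in $J$ and $x$. It follows that
\begin{equation}\label{Riemann}
t^{-1/3}\sum_{J\ \rm bulk}\log\cZ_J\longrightarrow-\int_\delta^{1-\delta}f_K(b(u))\dd u\ \geq\ -\chi .
\end{equation}
By (\ref{super}) and independence, $\cZ\leq\prod_{J\ \rm bulk}\cZ_J$. Letting $K\to\infty$ and $\delta\downarrow0$ gives $\limsup t^{-1/3}\log\cZ\leq-\chi$.

For the lower bound fix $h>0$. Let $A$ be the event that in every block $B$ oscillates by at most $ht^{1/3}$, and that its increment over the block has the sign opposite to its value at the start of the block. On $A$ we have $\osc B\leq z:=4ht^{1/3}$. If $\tau\in J$ and $W<W_\tau-z$ outside $J$, then $\psi(B)=\psi_J(B)$ on $A$. For a bulk block $J=[s,s']$,
\[
\P\Big(\tau\in J,\ \sup_{[s',t]}W\geq W_\tau-z\Big)\leq\frac{Cz}{\sqrt{t-s'}}\,\P\Big(\sup_{[0,s]}W\leq\sup_JW\Big)\leq\frac{Cz\sqrt{|J|}}{\delta t},
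\]
and likewise with $[0,s]$ in place of $[s',t]$. Summing over $J$ and using $\psi(B)\leq z$, we obtain on $A$
\[
\Phi(B)\leq\sum_{J\ \rm bulk}\Phi_J(B)+Cht^{1/3}\Big(\sqrt\delta+\frac h{\delta\sqrt K}\Big).
\]
By symmetry each sign condition costs a factor $1/2$. By (\ref{GC}) each oscillation condition costs a factor no smaller than $ce^{-CK/h^2}$. With (\ref{Riemann}) this gives
\[
\liminf_{t\to\infty}t^{-1/3}\log\cZ\geq-\chi-\frac CK-\frac C{h^2}-Ch\Big(\sqrt\delta+\frac h{\delta\sqrt K}\Big).
\]
Let $K\to\infty$, then $\delta\downarrow0$, and then $h\to\infty$.
\qed

\noindent{\bf Remark.} Take $b=\kappa=1$ and $\rho=1/a$. As $a\uparrow\infty$ we have $\Theta_K^\rho(B)\uparrow K\osc_{[0,K]}B$. Exchanging the suprema over $K$ and $a$, and using the small ball asymptotics of the Brownian range, we get
\[
a^{-1/3}\varphi(a)\ \uparrow\ \min_{h>0}\Big(h+\frac{\pi^2}{2h^2}\Big)=\frac32\pi^{2/3}.
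\]
Hence $\chi/(\nu^2\kappa)^{1/3}\uparrow\frac32\pi^{2/3}b_*$ as $\kappa/\rho\uparrow\infty$.

\subsection{Confinement}

\begin{prop}\label{P:conf}{\bf [Confinement in the Brownian model]}
There exist $A_0\geq1$ and $c_0,c>0$ such that, with $H_*:=A_0(t\log t)^{1/3}$, every interval $J\subset[0,t]$ with $|J|\geq t/2$ satisfies
\begin{align}
\cP_J(H/2<\osc_JB\leq H)&\leq e^{-cH^3/t}\qquad\mbox{for }H_*\leq H\leq c_0\sqrt t,\label{conf1}\\
\cP_J(\osc_JB\leq H_*)&\geq c.\label{conf2}
\end{align}
\end{prop}
{\bf Proof.} By (\ref{GC}), $\cP_J(\osc_JB\leq c_0\sqrt t/2)\geq c$. So (\ref{conf2}) follows by summing (\ref{conf1}) over $H=2^kH_*$, and it remains to prove (\ref{conf1}).

By scaling we can fix $\epsilon\in(0,1)$ such that, for all $r>0$ and all intervals $I$ with $|I|\in[r,64r]$, the event
\begin{equation}\label{nice}
\sup_IW-W_v\in[\epsilon\sqrt r,\sqrt r/\epsilon]\quad\mbox{for both endpoints $v$ of $I$}
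\end{equation}
has probability at least $3/4$. Put $\ell:=100H^2/\epsilon^2$, and take $c_0$ so small that $\ell\leq|J|/32$. Let $\cK:=\{x\in C[0,t]:\osc_Jx\leq H\}$.
\smallskip

\noindent{\em Step 1: short time scales.} Let $I\subset J$ have length $2\ell$, and let $I^+$ be its $\ell$-neighborhood in $J$. Consider
\[
E:=\{\tau\in I,\ \ \osc_IW\leq H/64,\ \ W_s<W_\tau-H\mbox{ whenever }{\rm dist}(s,I)>\ell\}.
\]
Then $p:=\P(E)\geq cH^2/t$. Indeed, with probability at least $c$, we have $\osc_IW\leq H/64$ and $\sup_IW$ exceeds both endpoint values by $H/200$. With probability at least $c$, on each side $W$ then rises by less than $H/200$ for a time $\ell$ and ends at least $3H$ lower. After that it rises by less than $H$ with probability at least $cH/\sqrt t$ on each side.

On $E$, every $x\in\cK$ satisfies $\osc_Ix-H/32\leq\psi_J(x)\leq\osc_{I^+}x$. The remaining part of $\Phi_J$, namely $\Phi'(x):=\E^W[\psi_J(x);\{\tau\in J\}\setminus E]$, is even and convex. Put $\cZ':=\E[e^{-\nu\Phi'(B)};B\in\cK]$. Then
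\[
\E\big[e^{-\nu\Phi_J(B)};B\in\cK,\ \osc_IB>H/16\big]\leq e^{-\nu pH/32}\cZ',
\]
while (\ref{GC}) gives $\cZ_J\geq e^{-\nu pH/64}\,\cZ'\,\P(\osc_{I^+}B\leq H/64)\geq ce^{-\nu pH/64}\cZ'$. Let $\cK'$ be the symmetric convex set of those $x\in\cK$ which oscillate by at most $H/16$ on every subinterval of $J$ of length $\ell$. A union bound gives
\begin{equation}\label{step1}
\cP_J(\cK\setminus\cK')\leq Cte^{-cH^3/t}.
\end{equation}

\noindent{\em Step 2: strict convexity on one scale.} Fix $m,h\in\cK$ and put $V:=W+m$. Then
\[
D:=\Phi_J(m+h)+\Phi_J(m-h)-2\Phi_J(m)\geq\E^W\Big[\sup_J(V+h)+\sup_J(V-h)-2\sup_JV;\ \tau\in J\Big],
\]
and the integrand is non-negative. For an interval $I\subset J$, let $\sigma_I$ be the first maximizer of $V$ on $I$, and let $a_I$ be a median of $h(\sigma_I)$. Say that $I,I'\subset J$ are {\em linked at scale} $r\geq\ell$ if their lengths and their distance all lie in $[r,64r]$. We claim that then
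\begin{equation}\label{link}
D\geq c\,(a_I-a_{I'})^2\sqrt r/t .
\end{equation}
Assume $\delta:=a_I-a_{I'}>0$, and note that $\delta\leq H\leq\epsilon\sqrt r/10$. We impose three conditions on $W$ in turn.
\begin{itemize}
\item[(a)] Both $I$ and $I'$ satisfy (\ref{nice}), $h(\sigma_I)\geq a_I$, and $h(\sigma_{I'})\leq a_{I'}$. This concerns only the increments in $I$ and in $I'$, and has probability at least $1/16$.
\item[(b)] $|\sup_IV-\sup_{I'}V|\leq\delta/4$. Given (a), this asks the increment of $W$ across the gap to lie in an interval of length $\delta/2$ within $C\sqrt r$ of the origin. It has conditional probability at least $c\delta/\sqrt r$.
\item[(c)] On each component of $[0,t]\setminus(I\cup I')$, $W$ exceeds its largest value at the adjacent endpoints of $I$ and $I'$ by less than $\epsilon\sqrt r/2$. This has conditional probability at least $c$ for the bridge in the gap, and at least $c\sqrt{r/t}$ for each outer component.
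\end{itemize}
Together they have probability at least $c\delta\sqrt r/t$. By (b), $|\sup_IW-\sup_{I'}W|\leq2H$. So by (a) and (c), outside $I\cup I'$ the path $W$ lies more than $H$ below both $\sup_IW$ and $\sup_{I'}W$. Hence $\tau\in J$ and $\sup_JV=\sup_{I\cup I'}V$. The integrand is then at least
\[
(\sup_IV+a_I)+(\sup_{I'}V-a_{I'})-2\sup_JV\geq3\delta/4,
\]
which proves (\ref{link}).
\smallskip

\noindent{\em Step 3: chaining.} Suppose now that $h\in\cK'$ and $h_s-h_u\geq H/4$ for some $s,u\in J$. Let $r_k:=2^k\ell$, and let $n$ be maximal with $r_n\leq|J|/32$. If $s$ is in the left half of $J$, put $I_k(s):=s+3(r_k-\ell)+[0,r_k]$ for $0\leq k\leq n$. Otherwise reflect these intervals about $s$. Then $I_k(s)$ and $I_{k+1}(s)$ are linked at scale $r_k$. Define $I_k(u)$ in the same way. Some interval of length $r_n$ in $J$ has distance at least $r_n$ from both $I_n(s)$ and $I_n(u)$, and so is linked to both at scale $r_n$. Since $h\in\cK'$, (\ref{link}) yields
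\[
\frac H8\leq a_{I_0(s)}-a_{I_0(u)}\leq C\sqrt{Dt}\,\sum_{k\geq0}r_k^{-1/4}\leq C\sqrt{Dt/H}.
\]
Thus $D\geq cH^3/t$.

Let $A:=\{x\in\cK':x_s-x_u\geq H/4\}$. If $x\in A$ and $y\in-A$, then $m=(x+y)/2\in\cK$ and $h=(x-y)/2\in A$. Hence $g:=e^{-\nu\Phi_J}$ satisfies $g(m)^2\geq e^{cH^3/t}g(x)g(y)$. By (\ref{PL}) and symmetry, $\cP_J(A)^2\leq e^{-cH^3/t}$. Finally, every $x\in\cK'$ with $\osc_Jx>H/2$ lies in such a set $A$ with $s,u$ on a grid of mesh $\ell$. With (\ref{step1}), the probability in (\ref{conf1}) is therefore at most $Ct^2e^{-cH^3/t}$. This suffices if $A_0$ is large.
\qed

We will also need the cost of the interaction near the ends of $[0,t]$.

\begin{lem}\label{L:ends}
Let $0<s\leq t/2$, and let $J=[s,t]$ or $J=[0,t-s]$. Then
\[
\log(\cZ_J/\cZ)\leq C\big(H_*^2\,t^{-1/2}+s^{2/3}t^{-1/3}\big).
\]
\end{lem}
{\bf Proof.} By symmetry take $J=[s,t]$. Let $h:=(st)^{1/6}\leq H_*$, and suppose that $\osc_{[0,s]}x\leq h$ and $\osc_Jx\leq H_*$. The event $|\sup_{[0,s]}W-\sup_JW|\leq2H_*$ has probability at most $CH_*/\sqrt t$. Off this event, $\psi(x)=\psi_J(x)$ if $\tau\in J$, and $\psi(x)\leq h$ otherwise. Hence $\Phi(x)\leq\Phi_J(x)+Ch\sqrt{s/t}+CH_*^2/\sqrt t$. By independence of increments and (\ref{conf2}),
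\[
\cZ\geq c\,\cZ_J\exp\big\{-Cs/h^2-Ch\sqrt{s/t}-CH_*^2/\sqrt t\big\},
\]
which is the claim.
\qed

\section{Traps which meet the walk without killing it}\label{S:soft}
In this section $d=1$, and we study
\[
\Gamma_I(x):=\M\big[e^{-\gamma L_I};\,L_I>0\big].
\]
The difference between the values of $F$ for hard and for soft traps is $\Gamma:=\Gamma_{[0,t]}$. The thin point estimate of \cite{ADS} gives an exponential moment for $\Gamma(X)/\log t$. To reach the exact order in Theorem \ref{T:path}, we remove this logarithm.

\begin{prop}\label{P:thin}{\bf [Uniform exponential moment]}
There exists $\theta>0$ such that $\E[e^{\theta\Gamma_{[0,w]}(X)}]\leq2$ for all $w\geq1$.
\end{prop}

\subsection{Estimates for a fixed path}

\begin{lem}\label{L:kill}
{\rm (i)} For each $A$ there exists $c_A>0$ such that, if $r\geq1$, $|y|\leq A\sqrt r$ and $|x|\leq A\sqrt r$ on $[0,r]$, then $\E^Y_y[e^{-\gamma L_{[0,r]}}]\leq1-c_A$.

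\noindent{\rm (ii)} If $H\geq1$ and $|x|\leq H$ on $[0,r]$, then $\E^Y_y[e^{-\gamma L_{[0,r]}}]\leq C(H+|y|)/\sqrt r$ for all $y\in\Z$.
\end{lem}
{\bf Proof.} (i) By the local limit theorem, $\E[L_{[0,r]}]\geq c'_A\sqrt r$ and $\E[L_{[0,r]}^2]\leq2(\int_0^rp_{\rho s}(0)\dd s)^2\leq Cr$. Apply the Paley--Zygmund inequality.

(ii) Extend $x$ by $0$. Kill $Y$ at rate $\gamma$ when it is at $x$, and let $\zeta$ be the killing time. Let $\sigma_1$ be the first time at which $|Y|\leq H$, and $\sigma_{k+1}$ the first such time after $\sigma_k+H^2$. Since $\P_y(\sigma_1>s)\leq C|y|/\sqrt s$, we have $\E_y[\sigma_1\wedge r]\leq C|y|\sqrt r$. For the same reason, the conditional mean of $(\sigma_{k+1}-\sigma_k)\wedge r$ at time $\sigma_k$ is at most $CH\sqrt r$. By (i), $\P(\zeta>\sigma_k)\leq(1-c)^{k-1}$. Hence $r\,\P(\zeta>r)\leq\E[\zeta\wedge r]\leq C(|y|+H)\sqrt r$.
\qed

\begin{lem}\label{L:weight}
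Let $I'\subset I=[a,b]$ be intervals, let $h\geq\max\{1,\sqrt{|I|},\osc_Ix\}$, and put $\omega_s:=1+|Y_s-x_s|/h$. Then $\M[e^{-\gamma L_{I'}}\omega_a\omega_b;\,L_{I'}>0]\leq C\,\Gamma_{I'}(x)$.
\end{lem}
{\bf Proof.} Let $\sigma$ be the first time, from the first collision in $I'$ onwards, at which $|Y-x_a|\geq2h$. If $\sigma>b$, then $\omega_b\leq4$. If $\sigma\leq b$, then given the past at $\sigma$, the mean of $\omega_b$ is at most $C$, while with probability at least $c$ there is no collision in $[\sigma,b]$. So the factor $\omega_b$ can be removed at the cost of a constant. By time reversal, so can $\omega_a$.
\qed

For $1\leq i\leq N$ put
\[
v_{i,N}:=(i(N+1-i))^{-1/2},\qquad\mbox{so that}\quad\sum_iv_{i,N}\leq C.
\]
Suppose that $\osc x\leq H$ with $H\geq1$, and cut $[0,t]$ into blocks $I_1,\ldots,I_N$ of equal length $w\in[H^2,2H^2)$. Given $Y$ on $I_i$, its past and future are independent walks. Applying Lemma \ref{L:kill}(ii) to each of them, and then Lemma \ref{L:weight} with $h=\sqrt w$, we obtain
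\begin{equation}\label{local}
\Gamma(x)\leq\sum_i\M\big[e^{-\gamma L_{[0,t]}};L_{I_i}>0\big]\leq C\sum_iv_{i,N}\,\Gamma_{I_i}(x).
\end{equation}
Taking $H=1$ shows in particular that $\Gamma(0)\leq C$.

\subsection{One trap and two traps}
The next lemma shows that escaping two traps is polynomially harder than escaping one.

\begin{lem}\label{L:two}
For $R\geq1$ and $y\in\Z$, let $V_R:=\E_y^Y[e^{-\gamma L_{[0,R]}}]$ with $x=X$. Let $\Omega:=\exp\{\osc_{[0,R]}X/\sqrt R\}$ and $q:=(1+|y|)/\sqrt R$. There exists $\delta\in(0,1)$, independent of $R$ and $y$, such that
\[
\E[V_R\,\Omega]\leq Cq,\qquad\E[V_R^2\,\Omega]\leq Cq^{1+\delta}.
\]
\end{lem}
{\bf Proof.} Each exponential moment of $\osc_{[0,s]}X/\sqrt s$ is bounded uniformly in $s\geq1$. In particular we may assume $q\leq1/2$. Lemma \ref{L:kill}(ii), applied to the walk $Y-X$ and the zero path, gives $\E[V_s]\leq C(1+|y|)/\sqrt s$.

Let $s_j:=2^{-j}R$ for $0\leq j\leq k$, where $s_k\in[1,2)$. Put $s_{k+1}:=0$ and $o_j:=\osc_{[s_{j+1},s_j]}X/\sqrt{s_j}$. Since $\log\Omega\leq\sum_j2^{-j/2}o_j\leq C\max_j2^{-j/4}o_j$, we have
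\[
\Omega\leq e^C+\sum_je^{Co_j}1_{\{o_j>2^{j/4}\}}.
\]
The $j$-th summand has mean at most $C2^{-j}$. It is independent of $V_{s_{j+1}}\geq V_R$, which has mean at most $Cq2^{j/2}$. This proves the first bound.

For the second, it suffices to show that
\begin{equation}\label{Vtail}
\P(V_R>Cq^\delta)\leq Cq^4,
\end{equation}
since then $\E[V_R^2\Omega]\leq Cq^\delta\E[V_R\Omega]+Cq^2$ by Cauchy--Schwarz. Let $n$ be maximal with $2^nq\leq1$, and put $t_j:=4^j(1+|y|)^2$, so that $t_n\leq R$. For a path $z$ let $m_j(z):=\sup_{[0,t_j]}|z-z_0|/\sqrt{t_j}$. With $t_{-1}:=0$,
\[
\sum_{j=1}^nm_j(z)\leq2\sum_{j=0}^n\osc_{[t_{j-1},t_j]}z/\sqrt{t_j}.
\]
For $z=X$ and for $z=Y$, the terms on the right are independent and have bounded exponential moments. So there exists $A$ such that $\P(\sum_jm_j(z)>An)\leq16^{-n}$ in both cases.

Fix $X$ with $\sum_jm_j(X)\leq An$. Call $j\in\{1,\ldots,n\}$ {\em favorable} if $m_j(X)\leq4A$ and $|Y_{t_{j-1}}|\leq(4A+1)\sqrt{t_j}$. If also $\sum_jm_j(Y)\leq An$, then at least $n/2$ indices are favorable. Whether $j$ is favorable is determined by $Y$ at time $t_{j-1}$. If it is, then by Lemma \ref{L:kill}(i) killing occurs during $[t_{j-1},t_j]$ with conditional probability at least $c$. Hence $V_R\leq(1-c)^{n/2}+16^{-n}$. As $2^{-n}\leq2q$, this gives (\ref{Vtail}).
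\qed

\subsection{Proof of the exponential moment bound}
{\bf Proof of Proposition \ref{P:thin}.} We may assume $\gamma<\infty$. Let $\theta\in(0,1]$, write $\Gamma_I$ for $\Gamma_I(X)$, and put
\[
\Psi(w):=\E\big[(e^{\theta\Gamma_{[0,w]}}-1)\,\Omega\big],\qquad\Omega:=\exp\{\osc_{[0,w]}X/\sqrt w\}.
\]
Halve $[0,w)$ repeatedly, until the intervals (the {\em leaves}) have length in $[1,2)$. For an interval $I$ of this tree, let
\[
g_I:=\M\big[e^{-\gamma L_{[0,w]}};\mbox{ the first collision is in }I\big],\qquad z_I:=e^{\theta g_I}-1 .
\]
If $I$ has halves $I'$ and $I''$, then $g_I=g_{I'}+g_{I''}$, and so $z_I=z_{I'}+z_{I''}+z_{I'}z_{I''}$. Therefore
\begin{equation}\label{tree}
e^{\theta\Gamma_{[0,w]}}-1=\sum_{I\ \rm leaf}z_I+\sum_{I\ \rm not\ a\ leaf}z_{I'}z_{I''}.
\end{equation}
Since $g_I\leq\Gamma_I$, convexity gives $z_I\leq(g_I/\Gamma_I)(e^{\theta\Gamma_I}-1)$.

Let $I=[a,b)$ be the $k$-th of the $n=w/r$ intervals of length $r$. Condition on the increments of $X$ in $I$, and write $\E_{\rm out}$ for the conditional expectation. Put $h:=\sqrt r+\osc_IX$, and let $\Omega^-,\Omega^+$ be the exponentials of $\osc_{[0,a]}X/\sqrt w$ and $\osc_{[b,w]}X/\sqrt w$. For $\tilde I\in\{I,I',I''\}$,
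\[
g_{\tilde I}\leq\M\big[e^{-\gamma L_{\tilde I}}\,V^-(Y_a-X_a)\,V^+(Y_b-X_b);\,L_{\tilde I}>0\big],
\]
where $V^\mp(y)$ are the survival factors on $[0,a]$ and $[b,w]$ of a trap started at displacement $y$ from $X$. The pairs $(V^-,\Omega^-)$ and $(V^+,\Omega^+)$ are independent of each other and of the conditioning. Lemma \ref{L:two} applies to them with $q\leq C(h/\sqrt r)\,\omega_a/\sqrt k$ and $q\leq C(h/\sqrt r)\,\omega_b/\sqrt{n+1-k}$ respectively; an empty outer interval contributes the factor $1$. For two traps we also use
\[
\E[V^\pm(y)V^\pm(y')\Omega^\pm]^2\leq\E[V^\pm(y)^2\Omega^\pm]\,\E[V^\pm(y')^2\Omega^\pm].
\]
Since $(1+\delta)/2\leq1$, each trap carries at most the weight $\omega_a\omega_b$, and Lemma \ref{L:weight} gives
\[
\E_{\rm out}[g_I\Omega^-\Omega^+]\leq Cv_{k,n}\frac{h^2}r\,\Gamma_I,\qquad
\E_{\rm out}[g_{I'}g_{I''}\Omega^-\Omega^+]\leq Cv_{k,n}^{1+\delta}\,\frac{h^4}{r^2}\,\Gamma_{I'}\Gamma_{I''}.
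\]

For a leaf, $\Gamma_I\leq C+\osc_IX$, and hence $\E[z_I\Omega]\leq C\theta v_{k,n}$. If $I$ is not a leaf, then
\[
\frac{h^4}{r^2}\,e^{\osc_IX/\sqrt w}\leq C\exp\Big\{\frac{\osc_{I'}X+\osc_{I''}X}{\sqrt{r/2}}\Big\},
\]
and the independence of the two halves gives $\E[z_{I'}z_{I''}\Omega]\leq Cv_{k,n}^{1+\delta}\Psi(r/2)^2$. Now $\sum_kv_{k,n}^{1+\delta}\leq Cn^{-\delta}$, which is summable over $n=1,2,4,\ldots$ So (\ref{tree}) yields
\[
\Psi(w)\leq C_0\theta+C_0\max_{j\geq1:\ 2^j\leq w}\Psi(2^{-j}w)^2,
\]
where $C_0\geq1$ depends on neither $w$ nor $\theta$, and the maximum is absent if $w<2$. For $\theta=1/(4C_0^2)$, induction gives $\Psi(w)\leq2C_0\theta\leq1$ for all $w\geq1$.
\qed

\section{Survival probability and displacement in dimension one}\label{S:one}
In this section, we prove Theorem \ref{T:main} for $d=1$ and Theorem \ref{T:path}. By Proposition \ref{P:free}, the next result implies the former and the upper bound in the latter.

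\begin{prop}\label{P:comp}{\bf [Comparison with the Brownian model]}
We have
\[
\log Z_t=-\nu\sqrt{8\rho t/\pi}+\log\cZ+O(\log t),
\]
and there exists $A_1$ such that $\mu_t(\osc X>A_1H_*)\to0$.
\end{prop}

\subsection{A coupling with local errors}
By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, a continuous time simple random walk on $[0,w]$, $w\geq2$, can be coupled to a Brownian motion of the same variance so that their uniform distance $\eta$ satisfies $\E[e^{c\eta}]\leq w^C$.

For a nearest neighbor path $x$, $\M[L_{[0,t]}>0]$ is the expected size of the range of $Y-x$, which is $1+\E[\sup(Y+x)+\sup(Y-x)]$. Couple $Y$ to $W$, and recall that $2\E[\sup W]=\sqrt{8\rho t/\pi}$. This gives, uniformly in $x$,
\begin{equation}\label{Fbar}
\bar F(x):=F(x)-\sqrt{8\rho t/\pi}=\Phi(x)-\Gamma(x)+O(\log t).
\end{equation}
By the Pascal principle and $\Gamma(0)\leq C$, we also have
\begin{equation}\label{pascal}
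\bar F(x)\geq\bar F(0)\geq-C\log t .
\end{equation}

Fix $H\in[2H_*,c_1\sqrt t]$, where the small constant $c_1\leq c_0/2$ will be chosen below. Cut $[0,t]$ into $N=2^n$ blocks $I_i$ of length $w\in[H^2,2H^2)$, and write $v_i:=v_{i,N}$. Independently for each $i$, couple the increments $X^i$ of $X$ on $I_i$ to a Brownian motion $B^i$ as above. Let $e_i$ be their uniform distance, and call the joint law $\P$.

To stop the errors from accumulating, we correct each one during the next block. Let $\eta_i$ be $X^i_w-B^i_w$ truncated to $[-H,H]$, with $\eta_0:=0$. Let $B$ be the continuous path from $0$ whose increments on $I_i$ are $B^i_s+\eta_{i-1}s/w$, $0\leq s\leq w$. Define
\[
\frac{{\rm d}\Q}{{\rm d}\P}:=\prod_{i=1}^ND_i,\qquad D_i:=\exp\Big\{-\frac{\eta_{i-1}B^i_w}{\kappa w}-\frac{\eta_{i-1}^2}{2\kappa w}\Big\}.
\]
Let ${\cal F}_i:=\sigma(X^j,B^j:j\leq i)$. By the Cameron--Martin formula, under $\Q$ the path $B$ is a Brownian motion whose increments after $I_i$ are independent of ${\cal F}_i$. Hence $B$ has law $\cP$ under $\hat\Q:=\cZ^{-1}e^{-\nu\Phi(B)}\Q$. Put
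\[
\Lambda_i:=e_i+\Gamma_{I_i}(X),\qquad S:=\sum_iv_i\Lambda_i,\qquad\cG:=\{\osc X\leq H,\ \max_ie_i\leq H/20\}.
\]

\begin{lem}\label{L:err}
{\rm (i)} On $\cG$, the density of $e^{-\nu\bar F(X)}\P$ with respect to $\cZ\hat\Q$ lies between $t^{-C}e^{-CS}$ and $t^Ce^{CS}$.

\noindent{\rm (ii)} The event $\{\max_ie_i>H/20\}$ has probability at most $e^{-cH}$ under both $\P$ and $\hat\Q$.

\noindent{\rm (iii)} $\E_{\hat\Q}[e^{qS}]\leq\exp\{CqH^2H_*/t\}$ for $0\leq q\leq c\sqrt N$.
\end{lem}
{\bf Proof.} (i) If $\max_ie_i\leq H/20$, no truncation occurs. Then $X-B=\eta_i$ at the end of $I_i$, and
\begin{equation}\label{close}
|X-B|\leq e_{i-1}+e_i\leq H/10\quad\mbox{on }I_i,
\end{equation}
where $e_0:=0$. On $\cG$, only blocks with $\sup_{I_i}W\geq W_\tau-2H$ matter for the suprema of $W\pm X$ and $W\pm B$. Conditioning on the increments of $W$ in $I_i$ shows that this event has probability at most $Cv_i$. As $v_{i+1}\leq2v_i$, we get $|\Phi(X)-\Phi(B)|\leq CS$. By (\ref{local}), $\Gamma(X)\leq CS$. Finally $|\sum_i\log D_i|\leq C\sum_ie_i/H\leq CS$, because $v_i\geq1/N\geq1/H$. Now apply (\ref{Fbar}).

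(ii) We have $\E[D_i^2\,|\,{\cal F}_{i-1}]\leq e^{1/\kappa}$. So by Cauchy--Schwarz, the coupling bound and Proposition \ref{P:thin},
\begin{equation}\label{Lam}
\E_\Q[e^{c\Lambda_i}\,|\,{\cal F}_{i-1}]\leq t^C,
\end{equation}
and the same holds under $\P$. By Proposition \ref{P:free}, $\hat\Q\leq e^{Ct^{1/3}}\Q$. The claim follows since $H/t^{1/3}\to\infty$.

(iii) For $0\leq j<n$, let $S_j$ and $S_j'$ be the sums of $\Lambda_i$ over the first and the last $2^j$ blocks. Let $J$ be the union of the remaining blocks. Using $\Phi\geq\Phi_J$, (\ref{Lam}) and Lemma \ref{L:ends},
\[
\log\E_{\hat\Q}[e^{cS_j}]\leq C2^j\log t+\log(\cZ_J/\cZ)\leq b_j:=C\big(2^j\log t+H_*^2t^{-1/2}+(2^jw)^{2/3}t^{-1/3}\big),
\]
and likewise for $S'_j$. We have $S\leq\sum_ju_j(S_j+S_j')$ with $u_j:=2(2^jN)^{-1/2}$, and $\sum_ju_j\leq C/\sqrt N$. So for $q\leq c\sqrt N$, H\"older's inequality gives
\[
\log\E_{\hat\Q}[e^{qS}]\leq Cq\sum_ju_jb_j\leq Cq\Big(\log t+\frac{HH_*^2}t+\frac{H^2}{t^{2/3}}\Big).
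\]
Each of the last three terms is at most $H^2H_*/t$.
\qed

\subsection{Proof of the comparison}
{\bf Proof of Proposition \ref{P:comp}.} Let $\bar Z:=\E[e^{-\nu\bar F(X)}]$. The constants in Lemma \ref{L:err} do not depend on $c_1$, and we will use (iii) only for fixed $q$. We choose $c_1$ so small that these values of $q$ are allowed.

For the lower bound take $H=2H_*$. By (\ref{conf2}), (\ref{close}) and Lemma \ref{L:err}(ii), $\hat\Q(\cG)\geq c$. By (iii), $\hat\Q(S>C\log t)\to0$ for a suitable $C$. Hence (i) gives
\begin{equation}\label{low}
\bar Z\geq t^{-C_1}\cZ
\end{equation}
for some $C_1$.

For the upper bound we decompose according to $\osc X$. On $\cG\cap\{\osc X>H/2\}$ we have $H/4<\osc B\leq2H$ by (\ref{close}). Lemma \ref{L:err}(i) and (iii), Cauchy--Schwarz and (\ref{conf1}) give
\[
\E\big[e^{-\nu\bar F(X)};\,\cG,\ \osc X>H/2\big]\leq t^C\cZ\exp\{CH^2H_*/t-cH^3/t\}.
\]
By (\ref{pascal}) and (ii), the event $\{\max_ie_i>H/20\}$ contributes at most $t^Ce^{-cH}$, which is at most $\cZ e^{-c'H_*}$. Summing over $H=2^kA_1H_*\leq c_1\sqrt t$, $k\geq1$, with $A_1$ large, we obtain
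\begin{equation}\label{mid}
\E\big[e^{-\nu\bar F(X)};\,A_1H_*<\osc X\leq c_1\sqrt t/2\big]\leq t^{-C_1-1}\cZ .
\end{equation}
If $\osc x>c_1\sqrt t/2$, then $\Phi(x)\geq\E[(\osc x-2\osc W)^+]\geq c_2\sqrt t$ for some $c_2>0$. By (\ref{Fbar}), (\ref{pascal}) and Proposition \ref{P:thin},
\begin{equation}\label{far}
\E\big[e^{-\nu\bar F(X)};\,\osc X>c_1\sqrt t/2\big]\leq t^C\Big(e^{-\nu c_2\sqrt t/2}+\P\big(\Gamma(X)>c_2\sqrt t/2\big)\Big)\leq e^{-c\sqrt t}.
\end{equation}
Since $\cZ\geq e^{-Ct^{1/3}}$, (\ref{low})--(\ref{far}) show that $\mu_t(\osc X>A_1H_*)\to0$. Lastly, Lemma \ref{L:err} with $H=A_1H_*$ and (\ref{pascal}) give $\E[e^{-\nu\bar F(X)};\osc X\leq A_1H_*]\leq t^C\cZ$. Hence $\bar Z\leq t^C\cZ$.
\qed

\subsection{Lower bound on the displacement}
{\bf Proof of Theorem \ref{T:path}.} Only the lower bound remains. We show that one large excursion can be inserted at many places, each at a small cost.

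Let $H:=\epsilon(t\log t)^{1/3}$. Choose at least $ct/H^2$ disjoint intervals of length $H^2$ in $[t/3,2t/3]$. For each such interval $I$, let $A_I$ be the event that $|X|\leq H$ outside the interior of $I$ and $H<\sup_I|X|\leq3H$. These events are disjoint. Let $F_I$ be defined as $F$, but with no killing during $I$. If $\sup|x|\leq3H$, then Lemma \ref{L:kill}(ii), applied before and after $I$, gives
\[
0\leq F(x)-F_I(x)\leq\frac Ct\,\M\big[(H+\osc_IY)^2;L_I>0\big]\leq\frac Ct\,\E\big[(H+\osc_IY)^3\big]\leq\frac{CH^3}t .
\]
By the invariance principle for bridges, a bridge of $X$ over $I$ with endpoints in $[-H,H]$ satisfies $H<\sup_I|X|\leq3H$ with probability at least $c$. Conditioning on $X$ outside the interior of $I$, we obtain $\mu_t(A_I)\geq ce^{-CH^3/t}\mu_t(\sup|X|\leq H)$. Summing over $I$ gives
\[
\mu_t(\sup|X|\leq H)\leq C\,t^{C\epsilon^3}H^2/t,
\]
with $C$ independent of $\epsilon$. This tends to $0$ if $\epsilon$ is small.
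\qed

\section{Dimensions two and higher}\label{S:two}
In this section, we prove Theorem \ref{T:main} for $d=2$ and Theorem \ref{T:high}. The upper bound on $Z_t$ comes from an operator inequality which replaces the traps by a Gaussian field. The lower bound comes from the Dirichlet principle for a single trap.

\subsection{Mortal traps and a Gaussian comparison}
Let $\gamma<\infty$ and $m\geq0$. Let each trap disappear at rate $m$, and let new traps appear at rate $m\nu$ at each site. The traps still form a reversible Poisson system. A path $x$ survives with probability $e^{-\nu F_m(x)}$, where $F_m=\int_0^tf_m(s)\dd s$ and $F_0=F$. Here $f_m(s)/\gamma\in[0,1]$ is the mean of $e^{-\gamma L_{[0,s]}}$ for a trap run backwards from $(s,x_s)$ for an exponential lifetime of rate $m$. Put $K(u,s):=p_{\rho(s-u)}(x_s-x_u)$. Duhamel's formula gives
\[
\frac{f_m(s)}\gamma+\int_0^se^{-m(s-u)}K(u,s)f_m(u)\dd u=1,\qquad
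\frac{g_m(u)}\gamma+\int_u^te^{-m(s-u)}K(u,s)g_m(s)\dd s=1,
\]
where $g_m\in[0,\gamma]$ is the time-reversed analogue of $f_m$. Integrating the first equation against $g_m$ and the second against $f_m$ shows that $\int_0^tg_m=F_m$. Pairing $f_0$ with $g_m$ in the same way gives
\begin{equation}\label{mass}
F_m-F=\iint_{0<u<s<t}f_0(u)\big(1-e^{-m(s-u)}\big)K(u,s)\,g_m(s)\dd u\dd s .
\end{equation}

For $\ell\geq0$ define
\[
R(\ell,m):=\int_0^\ell p_{(\rho+\kappa)r}(0)\dd r+\int_\ell^\infty e^{-mr}p_{\rho r}(0)\dd r,\qquad\Sigma(\ell):=\int_0^\ell\sqrt r\,p_{\rho r}(0)\dd r .
\]

\begin{prop}\label{P:lin}{\bf [Gaussian comparison]}
Let $d\geq1$, $\gamma<\infty$ and $m,\ell,t>0$, and put $z:=(\gamma^{-1}+R(\ell,m))^{-1}$. Then
\[
-\frac1t\log\E\big[e^{-\nu F_m(X)}\big]\geq\nu z-\nu^2z^4\Sigma(\ell)^2 .
\]
\end{prop}
{\bf Proof.} It suffices to prove this on a discrete torus $\mathbb T$, with $p$ the kernel of the torus, since both sides converge as $\mathbb T$ grows. The process $(X,\xi)$ is reversible for the product of the uniform law and the Poisson law. By the Feynman--Kac formula,
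\[
\E[e^{-\nu F_m(X)}]=\langle1,e^{-t{\cal H}}1\rangle\leq e^{-t\inf{\rm spec}\,{\cal H}},
\]
where $\cal H$ is minus the generator plus the potential $\gamma\xi(x)$, and $x$ is now the position of the walk.

Let $(a_yg)(x,\xi):=\sqrt\nu\,(g(x,\xi+\delta_y)-g(x,\xi))$ and $A:=m-\rho\Delta$, where $\Delta$ generates the rate $1$ walk. The Poisson identity $\E[\xi(y)g(\xi)]=\nu\E[g(\xi+\delta_y)]$ gives
\[
\langle g,{\cal H}g\rangle=\kappa\langle g,-\Delta_xg\rangle+\sum_{y,y'}A(y,y')\langle a_yg,a_{y'}g\rangle+\gamma\|(a_x+\sqrt\nu)g\|^2
\]
for $g$ polynomial in $\xi$, and such $g$ form a core for the form. Completing a square,
\[
\gamma\|(a_x+\sqrt\nu)g\|^2\geq z\sqrt\nu\,\langle g,(a_x+a_x^*)g\rangle+(2\nu z-\nu z^2/\gamma)\|g\|^2 .
\]
Thus ${\cal H}\geq2\nu z-\nu z^2/\gamma+{\cal H}'$, where ${\cal H}'$ is obtained from $\cal H$ by replacing the potential with $z\sqrt\nu(a_x+a_x^*)$.

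On the orthonormal Charlier polynomials in $\xi(y)$, the operator $a_y$ maps the $k$-th to $\sqrt k$ times the $(k-1)$-th. The derivative $\partial/\partial\phi(y)$ acts in the same way on the orthonormal Hermite polynomials in i.i.d.\ standard Gaussians $(\phi(y))_{y\in\mathbb T}$. Under the unitary map which matches the two bases, $a_y+a_y^*$ becomes multiplication by $\phi(y)$. So ${\cal H}'$ becomes minus the generator of $(X,\phi)$ plus the potential $z\sqrt\nu\phi(x)$. Here $\phi$ is an independent stationary Ornstein--Uhlenbeck process with covariance
\[
\E[\phi_u(y)\phi_s(y')]=e^{-|s-u|A}(y,y')=e^{-m|s-u|}p_{\rho|s-u|}(y-y').
\]
In this representation $e^{-T{\cal H}'}$ preserves positivity, so $\langle g,e^{-T{\cal H}'}g\rangle\leq\|g\|_\infty^2\langle1,e^{-T{\cal H}'}1\rangle$. Bounded functions are dense. Integrating out $\phi$, we conclude that
\begin{equation}\label{polaron}
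-\inf{\rm spec}\,{\cal H}'\leq\limsup_{T\to\infty}\frac1T\log\E\Big[\exp\Big\{\nu z^2\iint_{0<u<s<T}e^{-m(s-u)}K(u,s)\dd u\dd s\Big\}\Big],
\end{equation}
where $K$ is formed with the path $X$.

Now $0\leq K(u,u+r)\leq p_{\rho r}(0)$ and $\E[K(u,u+r)]=p_{(\rho+\kappa)r}(0)$. So the double integral is at most
\[
TR(\ell,m)+\int_0^\ell U_r\dd r,\qquad U_r:=\int_0^T\big(K(u,u+r)-\E[K(u,u+r)]\big)\dd u .
\]
Say that $U$ has {\em parameter} $\sigma$ if $\E[e^{bU}]\leq e^{b^2\sigma^2}$ for all $b$. By H\"older's inequality, parameters add under sums and integrals. Grouping $u$ modulo $r$ writes $U_r$ as an integral over $[0,r]$ of sums of at most $2T/r$ independent centered terms, when $T\geq\ell$. By Hoeffding's lemma, $U_r$ has parameter $\sqrt{rT}\,p_{\rho r}(0)$. Hence $\int_0^\ell U_r\dd r$ has parameter $\sqrt T\,\Sigma(\ell)$, and (\ref{polaron}) is at most $\nu z^2R(\ell,m)+\nu^2z^4\Sigma(\ell)^2$. The claim follows from the choice of $z$.
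\qed

\subsection{Upper bound on the survival probability in dimension two}
Let $d=2$ and
\[
R_t:=\frac1{\pi\rho}\Big(\log t-\frac{2\kappa}{\kappa+\rho}\log\log t\Big).
\]
Theorem \ref{T:main} for $d=2$ is equivalent to
\begin{equation}\label{goal}
-\log Z_t=\nu t/R_t+O(t/\log^2t).
\end{equation}
Since $Z_t$ decreases in $\gamma$, it suffices to bound it from above for $\gamma<\infty$ and from below for $\gamma=\infty$.
\medskip

\noindent{\bf Proof of ``$\geq$'' in (\ref{goal}).} Take $m=1/t$ and $\ell=\log^2t$. Since $p_r(0)=(\pi r)^{-1}+O(r^{-2})$, we have $R(\ell,m)=R_t+O(1)$ and $\Sigma(\ell)^2\leq C\ell$. Proposition \ref{P:lin} gives
\[
\log\E[e^{-\nu F_m(X)}]\leq-\nu t/R_t+Ct/\log^2t .
\]
Since $(1-e^{-mr})p_{\rho r}(0)\leq Cm$, (\ref{mass}) gives $F_m-F\leq CFF_m/t$. So every path satisfies either $F>2t/R_t$ or $F\geq F_m-Ct/\log^2t$. Hence $Z_t\leq e^{-2\nu t/R_t}+e^{Ct/\log^2t}\,\E[e^{-\nu F_m(X)}]$, and the claim follows.
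\qed

\subsection{Lower bound on the survival probability in dimension two}
{\bf Proof of ``$\leq$'' in (\ref{goal}).} Let $\gamma=\infty$, $n:=\lceil\log t\rceil$ and $U:=[-n,n]^2\cap\Z^2$. Let $\phi$ be the principal Dirichlet eigenfunction of $-\kappa\Delta$ on $U$, with $\sum\phi^2=1$. Its eigenvalue $\lambda_U$ is at most $C/n^2$. Under $\Q$, let $X$ be the stationary chain on $U$ with rates $\kappa\phi(x')/(4\phi(x))$ and reversible law $\phi^2$. By translation invariance, a change of measure and Jensen's inequality,
\[
Z_t\geq e^{-\lambda_Ut}\,\E_\Q\Big[\frac{\phi(X_0)}{\phi(X_t)}e^{-\nu F(X)}\Big]\geq\exp\big\{-Ct/\log^2t-\nu\E_\Q[F(X)]\big\}.
\]
It remains to show that $\E_\Q[F(X)]\leq t/R_t+Ct/\log^2t$.

The chain $(X,Y)$ on $U\times\Z^2$ is reversible for the weights $\phi(x)^2$. Denote its generator, inner product and Dirichlet form by $\cal L$, $\langle\cdot,\cdot\rangle$ and $\cE$. Let $T$ be the hitting time of the diagonal. As functions of the starting point, put $q_s:=\P(T\leq s)$ and $h:=\E[e^{-T/t}]$. Both are summable, and $\E_\Q[F(X)]=\langle1,q_t\rangle$. The function $(t^{-1}-{\cal L})h$ is non-negative and supported on the diagonal. By the Dirichlet principle, its total mass is
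\[
{\rm Cap}:=\min\big\{\cE(g)+\|g\|^2/t:\ g=1\mbox{ on the diagonal}\big\}.
\]
Since $1-h$ vanishes on the diagonal and $\partial_sq_s={\cal L}q_s$ off it, $\frac{\rm d}{{\rm d}s}\langle1-h,q_s\rangle=\langle-{\cal L}h,q_s\rangle\leq{\rm Cap}$. Also $\langle1-h,q_0\rangle=0$ and $q_t\leq eh$. Therefore
\begin{equation}\label{cap}
\E_\Q[F(X)]\leq t\,{\rm Cap}+e\|h\|^2 .
\end{equation}

Let $G(y):=\int_0^\infty e^{-r/t}p_{\rho r}(y)\dd r$. The trap must enter $U$ before meeting $X$, so the strong Markov property gives $h(x,y)\leq G(y)/\min_UG\leq CG(y)/\log t$. Moreover $\sum_yG(y)^2=\int_0^\infty re^{-r/t}p_{\rho r}(0)\dd r\leq Ct$. Hence $\|h\|^2\leq Ct/\log^2t$.

To bound Cap, define for $1\leq a<b$ the function $h_{a,b}(y):=\log(b/|y|)/\log(b/a)$, truncated to $[0,1]$. Comparison with an integral gives
\[
\frac14\sum_{{\rm edges}\ \{y,y'\}}(h_{a,b}(y)-h_{a,b}(y'))^2\leq\frac{\pi}{2\log(b/a)}+\frac C{\log^2(b/a)}.
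\]
We use a test function which follows the walk at short distances and ignores it at long distances:
\[
g(x,y):=\frac{R'\,h_{1,n}(y-x)+R''\,h_{4n,\sqrt t}(y)}{R'+R''},\qquad R':=\frac{2\log n}{\pi(\rho+\kappa)},\quad R'':=\frac{2\log(\sqrt t/(4n))}{\pi\rho}.
\]
The two summands vary on disjoint sets of edges. A move of $Y$ has conductance $\rho\phi(x)^2/4$, and a move of $X$ has conductance $\kappa\phi(x)\phi(x')/4$. For each unit vector $v$ we have $\sum_x\phi(x)\phi(x+v)\leq1$. So $h_{1,n}(y-x)$ has energy at most $(R'+C)/(R')^2$, and $h_{4n,\sqrt t}(y)$ has energy at most $(R''+C)/(R'')^2$. Since $R'+R''=R_t+O(1)$,
\[
\cE(g)\leq\frac{R'+R''+C}{(R'+R'')^2}\leq\frac1{R_t}+\frac C{\log^2t}.
\]
A direct summation gives $\|g\|^2\leq Ct/\log^2t$. Substituting these bounds into (\ref{cap}) completes the proof of Theorem \ref{T:main}.
\qed

\subsection{The Lyapunov exponent}
{\bf Proof of Theorem \ref{T:high}.} Since $Y-X$ is a walk with rate $\rho+\kappa$, the mean $\E[F(X)]$ equals $F(0)$ computed with $\rho+\kappa$ in place of $\rho$. The upper bound on $\lambda$ therefore follows from Jensen's inequality in (\ref{rep}) and the case $\kappa=0$ of \cite[Thm.~1.1]{DGRS}, which states that $F(0)/t\to(\gamma^{-1}+G_d(0)/\rho)^{-1}$.

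For $\gamma<\infty$, (\ref{mass}) gives $F_m-F\leq\gamma^2t\int_0^\infty(1-e^{-mr})p_{\rho r}(0)\dd r$. By transience the integral tends to $0$ as $m\downarrow0$. Proposition \ref{P:lin} then gives, for every $\ell>0$,
\begin{equation}\label{lyap}
\lambda\geq\nu z_\ell-\nu^2z_\ell^4\,\Sigma(\ell)^2,\qquad z_\ell:=(\gamma^{-1}+R(\ell,0))^{-1}.
\end{equation}
By monotonicity in $\gamma$, this also holds for $\gamma=\infty$. As $\ell\downarrow0$ we have $R(0,0)-R(\ell,0)\sim\kappa\ell^2/2$, whereas $\Sigma(\ell)^2=O(\ell^3)$. So a small $\ell$ in (\ref{lyap}) gives $\lambda>\nu z_0$, which is the strict lower bound. Finally, divide (\ref{lyap}) by $\nu$, let $\nu\downarrow0$, and then let $\ell\to\infty$. Since $R(\ell,0)\to G_d(0)/(\rho+\kappa)$, this proves the last assertion.
\qed

\begin{thebibliography}{99}
\small
\bibitem{AB} L.~Anton and A.J.~Bray. Approach to asymptotic behaviour in the dynamics of the trapping reaction. arXiv:cond-mat/0401148, 2004.
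\bibitem{ADS} S.~Athreya, A.~Drewitz and R.~Sun. Subdiffusivity of a random walk among a Poisson system of moving traps on $\Z$. {\em Math.\ Phys.\ Anal.\ Geom.} 20:1, 2017.
\bibitem{ADS2} S.~Athreya, A.~Drewitz and R.~Sun. An invariance principle for a random walk among moving traps via thermodynamic formalism. arXiv:2401.10179.
\bibitem{BSS} V.~Betz, T.~Schmidt and M.~Sellke. Mean square displacement of Brownian paths perturbed by bounded pair potentials. arXiv:2312.02709.
\bibitem{Bo} C.~Borell. Convex measures on locally convex spaces. {\em Ark.\ Mat.} 12, 239--252, 1974.
\bibitem{BL} M.~Bramson and J.L.~Lebowitz. Asymptotic behavior of densities for two-particle annihilating random walks. {\em J.\ Stat.\ Phys.} 62, 297--372, 1991.
\bibitem{BB} A.J.~Bray and R.A.~Blythe. {\em Phys.\ Rev.\ Lett.} 89, 150601, 2002; R.A.~Blythe and A.J.~Bray. {\em Phys.\ Rev.\ E} 67, 041101, 2003.
\bibitem{BMB} A.J.~Bray, S.N.~Majumdar and R.A.~Blythe. {\em Phys.\ Rev.\ E} 67, 060102(R), 2003.
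\bibitem{BMS} A.J.~Bray, S.N.~Majumdar and G.~Schehr. Persistence and first-passage properties in non-equilibrium systems. arXiv:1304.1195.
\bibitem{D} I.V.~Denisov. A random walk and a Wiener process near a maximum. {\em Theory Probab.\ Appl.} 28, 821--824, 1984.
\bibitem{DGRS} A.~Drewitz, J.~G\"artner, A.F.~Ram\'irez and R.~Sun. Survival probability of a random walk among a Poisson system of moving traps. In {\em Probability in Complex Physical Systems}, Springer, 2012. arXiv:1010.3958.
\bibitem{I} J.-P.~Imhof. Density factorizations for Brownian motion, meander and the three-dimensional Bessel process, and applications. {\em J.\ Appl.\ Probab.} 21, 500--510, 1984.
\bibitem{J} P.R.~Jain. Annealed survival probability of random walk in an inhomogeneous Poisson environment of mobile traps. arXiv:2609.04722.
\bibitem{KMT} J.~Koml\'os, P.~Major and G.~Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF, I and II. {\em Z.\ Wahrsch.\ Verw.\ Gebiete} 32, 111--131, 1975, and 34, 33--58, 1976.
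\bibitem{LM} R.~Lata{\l}a and D.~Matlak. Royen's proof of the Gaussian correlation inequality. {\em Lecture Notes in Math.} 2169, 265--275, 2017.
\bibitem{MOBC} M.~Moreau, G.~Oshanin, O.~B\'enichou and M.~Coppey. Pascal principle for diffusion-controlled trapping reactions. {\em Phys.\ Rev.\ E} 67, 045104(R), 2003.
\bibitem{O} M.~\"Oz. Subdiffusivity of Brownian motion among a Poissonian field of moving traps. arXiv:1709.07618.
\bibitem{PSSS} Y.~Peres, A.~Sinclair, P.~Sousi and A.~Stauffer. Mobile geometric graphs: detection, coverage and percolation. {\em Probab.\ Theory Related Fields} 156, 273--305, 2013.
\bibitem{R} T.~Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. {\em Far East J.\ Theor.\ Stat.} 48, 139--145, 2014.
\bibitem{S} M.~Sellke. Almost quartic lower bound for the Fr\"ohlich polaron's effective mass via Gaussian domination. arXiv:2212.14023.
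\end{thebibliography}

\end{document}
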